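\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]

\allowdisplaybreaks
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathfrak C}}
\def\A{{\mathcal A}}
\def\En{{\mathcal E}}
\def\Gd{{\mathcal G}}
\def\E{{\mathbf E}}
\def\Pg{{\mathbf P}}
\def\Po{{\mathbb P}}
\def\Eo{{\mathbb E}}
\def\Prw{{\mathrm P}_\omega}
\def\Erw{{\mathrm E}_\omega}
\def\1{{\mathbf 1}}
\def\ed{\mathrm{ed}}
\def\cp{\mathrm{cap}}
\def\Cp{\mathrm{Cap}}
\def\eps{\varepsilon}
\let\phi=\varphi
\def\qed{\hfill\rule{.2cm}{.2cm}}

\begin{document}

\title{Sharp phase transition and scaling limits for the random walk
attracted by percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random walk on $\Z^d$ that jumps to a neighbor with
probability proportional to $e^{\beta m}$, where $m$ is the size of the
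subcritical percolation cluster of that neighbor. Popov and Vachkovskaia
showed that it is diffusive for small $\beta$ and subdiffusive for large
$\beta$. We prove that there is a single critical point $\beta_c$, equal to
half the exponential decay rate of the cluster size, and we compute the
displacement exponent for all $\beta$ and $d$. For $d\ge2$ we obtain the
quenched scaling limits. The limit is Brownian motion for $\beta\le\beta_c$.
For $\beta>\beta_c$, the subsequential limits are Brownian motions
time-changed by inverse semistable subordinators. In dimension two,
subsequences are necessary for all but finitely many $\beta>\beta_c$.
\end{abstract}

\section{Introduction and results}

Let $\omega$ be a site percolation configuration on $\Z^d$, $d\ge1$, in which
the sites are open independently with probability $p$. Its law is $\Po$, with
expectation $\Eo$. We write $x\sim y$ for neighbors and $\C(x)$ for the open
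cluster of $x$, which is empty if $x$ is closed. Fix $0<p<p_{cr}$, where
$p_{cr}$ is the percolation threshold. Then the limit
\begin{equation}\label{zeta}
\zeta=-\lim_{m\to\infty}\frac1m\log\Po[|\C(0)|=m]
\end{equation}
exists and belongs to $(0,\infty)$, see \cite{KS,Gr}.

Given $\omega$ and $\beta>0$, let $\xi(t)$ be the discrete time Markov chain
with transition probabilities
\[
P^\omega_{xy}=\frac{e^{\beta|\C(y)|}}{\sum_{z\sim x}e^{\beta|\C(z)|}},
\qquad y\sim x .
\]
The quenched law and expectation for the walk started at $x$ are $\Prw^x$ and
$\Erw^x$. The annealed ones for the walk started at $0$ are $\Pg$ and $\E$.
The $L_\infty$ norm is denoted by $\|\cdot\|$.

This model is due to Popov and Vachkovskaia \cite{PV}. Their theorem gives
$0<\beta_0\le\beta_1<\infty$ such that the ratio in \eqref{exponent} below
tends to $1/2$ for $\beta<\beta_0$, and has upper limit less than $1/2$ for
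$\beta>\beta_1$. Our first result closes the gap between $\beta_0$ and
$\beta_1$ and identifies the limit. Put
\[
\beta_c=\frac\zeta2,\qquad \alpha=\frac{\beta_c}{\beta}.
\]

\begin{theo}\label{T1}
For all $d\ge1$ and $\beta>0$ we have, $\Pg$-a.s.,
\begin{equation}\label{exponent}
\lim_{t\to\infty}\frac{\log\max_{0\le s\le t}\|\xi(s)\|}{\log t}=
\begin{cases}
1/2,&\beta\le\beta_c,\\
\alpha/2,&\beta>\beta_c,\ d\ge2,\\
\alpha/(1+\alpha),&\beta>\beta_c,\ d=1.
\end{cases}
\end{equation}
\end{theo}

The second result describes the whole trajectory. A subordinator $S$ has
Laplace exponent $\psi$ if $Ee^{-\lambda S_t}=e^{-t\psi(\lambda)}$, and we
write $S^{-1}(t)=\inf\{v:S_v>t\}$. Convergence of processes refers to the
Skorokhod topology on bounded time intervals.

\begin{theo}\label{T2}
Let $d\ge2$. There are $\sigma>0$ and a deterministic function
$N(a)=a^{\min(\alpha,1)+o(1)}$ such that, for $\Po$-almost every $\omega$, the
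following holds under $\Prw^0$. Let
$\xi_a(t)=\xi(\lfloor at\rfloor)/\sqrt{N(a)}$, and let $B$ be a Brownian motion
with covariance $\sigma^2I$.
\begin{itemize}
\item[(i)] If $\beta\le\beta_c$, then $\xi_a$ converges in law to $B$ as
$a\to\infty$. The ratio $N(a)/a$ has a positive limit if
$\Eo e^{2\beta|\C(0)|}<\infty$, in particular if $\beta<\beta_c$, and tends to
$0$ otherwise.
\item[(ii)] Let $\beta>\beta_c$, and let $\psi_a$ be the deterministic
functions defined in \eqref{Psi}. Every sequence $a_j\to\infty$ has a
subsequence along which $\psi_a$ converges pointwise. Whenever
$\psi_{a_j}\to\psi$, the function $\psi$ is the Laplace exponent of a strictly
increasing subordinator $S$, it satisfies
\begin{equation}\label{semi}
\psi(1)=1,\qquad \psi(e^{2\beta}\lambda)=e^{\zeta}\psi(\lambda)
\quad\mbox{for all }\lambda>0,
\end{equation}
and $\xi_{a_j}$ converges in law to $B\circ S^{-1}$, with $S$ independent
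of~$B$.
\item[(iii)] Let $d=2$. For all $\beta>\beta_c$ outside a finite set depending
only on $p$, there is no function $b(a)>0$ such that
$\xi(\lfloor a\,\cdot\rfloor)/b(a)$ converges in law, as $a\to\infty$, to a
process that is not identically zero. The same is true under $\Pg$.
\end{itemize}
\end{theo}

Relation \eqref{semi} says that $S$ is semistable of index $\alpha$. The reason
is that clusters of size $m$ have density about $e^{-\zeta m}$ and hold the
walk for a time about $e^{2\beta m}$, while $m$ takes only integer values. The
factor $2$ appears because a walk that steps out of a large cluster almost
always steps back in.

Some questions are left open. We do not decide whether
$\Eo e^{\zeta|\C(0)|}$ is finite, which determines the normalization at
$\beta_c$. We do not know whether the exceptional set in (iii) is empty, nor
whether (iii) holds for $d\ge3$. These are questions about the number and the
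shape of large lattice animals. Scaling limits for $d=1$, where one expects
analogues of the diffusion of \cite{FIN}, are not considered here.

The closest earlier work is that of Comets and Simenhaus \cite{CS}. They
replaced $\xi$ by a simple random walk with mean holding times
$e^{\beta|\C(x)|}$. For that model they found the threshold $\zeta$, the
exponents analogous to \eqref{exponent} (as upper limits), and an invariance
principle in the diffusive phase. They expected the subdiffusive scaling limit
to be fractional kinetics, that is, $B\circ S^{-1}$ with $S$ stable. Such
limits are known for i.i.d.\ traps \cite{BAC,Mo2} and for i.i.d.\ conductances
\cite{BC,Ce} with regularly varying tails; see \cite{BZ} for the borderline
case. A lattice effect similar to (iii) occurs for biased walks on
Galton--Watson trees \cite{BFGH}. In the present model the conductances are
dependent, their tail is not known precisely, and the relevant traps grow with
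the scale.

We rely on two published results. The first is the theorem of Barlow and
Deuschel \cite{BD} on the variable speed walk. When
$\Eo e^{2\beta|\C(0)|}<\infty$, part (i) is a direct application of it. The
second is the pattern theorem of Madras \cite{Ma}, which we combine with the
exchange argument that he uses, following Kesten, for ratio limits. We also use
the comparison of resolvents from Mourrat \cite{Mo1}. The description of many
small absorbing sets through their capacities goes back to the ``crushed ice''
problem \cite{RT}.

\section{Proof of Theorem~\ref{T1}}

We first fix notation and collect the facts that are used in both proofs.
Positive constants $c,C$ may depend on $d,p,\beta$ and change from line to
line. Let $\Lambda(x,r)=\{y:\|y-x\|\le r\}$ and $\Lambda_r=\Lambda(0,r)$. The
shifts of the environment are $\theta_x$.

The chain $\xi$ is the walk among the conductances
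\[
\mu_{xy}=e^{\beta(|\C(x)|+|\C(y)|)}\ge1,\qquad x\sim y .
\]
Put $\mu(x)=\sum_{y\sim x}\mu_{xy}$. Let $X$ be the variable speed walk, with
generator and Dirichlet form
\[
Lf(x)=\sum_{y\sim x}\mu_{xy}(f(y)-f(x)),\qquad
\En(f)=\sum_{\{x,y\}:\,x\sim y}\mu_{xy}(f(y)-f(x))^2 .
\]
Its transition function $P_t(x,y)$ is symmetric. Define the clock
\[
A(t)=\int_0^t\mu(X_v)\,dv .
\]
Then $\hat\xi=X\circ A^{-1}$ is the chain $\xi$ run with independent
exponential holding times of mean one. By the law of large numbers for these
times, it suffices to prove both theorems for $\hat\xi$.

Given $K$, call an edge \emph{strong} if its conductance exceeds $K$. Let
$H(x)$ be the set of sites joined to $x$ by strong edges, including $x$ itself.

\begin{lm}\label{geom}
There is an integer $R$ such that, for $K=e^{2\beta R}$ and all $j\ge1$:
\begin{itemize}
\item[(a)] $\Po[|H(0)|\ge j]\le Ce^{-cj}$;
\item[(b)] with probability at least $1-Ce^{-cj}$, every path from $0$ to a
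site of norm at least $j$ contains at least $cj$ edges that are not strong.
\end{itemize}
\end{lm}

\noindent{\it Proof.}
Tile $\Z^d$ by cubes of side $R$. Call a cube bad if $|\C(x)|>R$ for some $x$
within distance $1$ of it. This event depends only on the sites within distance
$R+1$ of the cube, and its probability tends to $0$ as $R\to\infty$. There are
at most $C^n$ connected sets of $n$ cubes containing a given cube, and any
$n/2$ cubes include $cn$ whose states are independent. Here $c$ and $C$ depend
only on $d$. So for large $R$, with probability at least $1-Ce^{-n}$, in every
connected set of at least $n$ cubes containing the origin at most half of the
cubes are bad. Both endpoints of a strong edge lie in bad cubes. Applying this
to the cubes met by $H(0)$, or by the path, gives (a) and (b). \qed

\medskip
Since $\mu_{xy}\ge1$, the Nash inequality gives, for every $d\ge1$,
\begin{equation}\label{nash}
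P_t(x,y)\le C(1+t)^{-d/2}.
\end{equation}

For $d\ge2$ we apply Theorem~6.1 of \cite{BD}. It concerns conductances that
are bounded below, stationary, ergodic and invariant in law under the lattice
symmetries. Consider the first passage metric with passage times
$\mu_{xy}^{-1/2}$. Call $(y,j)$ good if the ball of radius $j/\lambda_0$ about
$y$ in this metric is contained in the graph ball of radius $j$. Let $n_0$ be
the least integer such that $(y,j)$ is good whenever $n\ge n_0$, $y$ is in the
graph ball of radius $n$ about $0$, and $j\ge n^\eta$. The hypothesis of the
theorem is that $\Po[n_0\ge n]\le Ce^{-cn^\eta}$ for some $\lambda_0<\infty$
and $\eta\in(0,1)$. It follows from Lemma~\ref{geom}(b) and a union bound.

The conclusions (Theorems 1.1, 1.2(a)--(c) and 5.14 of \cite{BD}) include the
following. There are $U_x\ge1$ with $\Po[U_x\ge j]\le Ce^{-cj^\eta}$ such that
\begin{align}
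P_t(x,y)&\le C(1+t)^{-d/2}e^{-c\|x-y\|/\sqrt{1+t}}
&&\mbox{if }\max(\|x-y\|,\sqrt t)\ge U_x,\label{up}\\
P_t(x,x)&\ge ct^{-d/2}&&\mbox{if }\sqrt t\ge U_x.\label{low}
\end{align}
Moreover, there is $\sigma>0$ such that for a.e.\ $\omega$, as $N\to\infty$,
\begin{equation}\label{clt}
\frac{X_{N\cdot}}{\sqrt N}\Rightarrow B,\qquad
N^{d/2}P_{Nt}(0,\lfloor\sqrt N z\rfloor)\to g_t(z).
\end{equation}
Here $g_t$ is the density of $B_t$, and the second convergence is locally
uniform in $(t,z)\in(0,\infty)\times{\mathbb R}^d$.

Applying the strong Markov property at the exit time, and \eqref{up} to the
position at time $2t$, we obtain
\begin{equation}\label{exit}
\Prw^x\Big[\sup_{v\le t}\|X_v-x\|>r\Big]\le Ce^{-cr/\sqrt t}
\quad\mbox{if }U_y\le\sqrt t\mbox{ on }\Lambda(x,r+1).
\end{equation}

For $d=1$, let $\Phi(0)=0$ and $\Phi(x+1)-\Phi(x)=1/\mu_{x,x+1}$. Then
$\Phi(x)/x$ tends a.s.\ to a positive constant, and $\Phi(X_t)$ is a martingale
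with bracket at most $2t$. Thus $X$ does not explode in any dimension. The
environment seen from the walk, $\theta_{X_t}\omega$, is a stationary,
reversible and ergodic Markov process under $\Pg$, see \cite{DFGW,BD}.

All the a.s.\ bounds in the rest of this section are obtained from the
Borel--Cantelli lemma along $t=2^j$, together with monotonicity in $t$. First,
\begin{equation}\label{Xexp}
\max_{v\le t}\|X_v\|=t^{1/2+o(1)}\qquad\Pg\mbox{-a.s.}
\end{equation}
Indeed, $\Pg[\|X_t\|\le t^{1/2-\delta}]\le Ct^{-d\delta}$ by \eqref{nash}. The
upper bound follows from \eqref{exit} if $d\ge2$, and from Doob's inequality
for $\Phi(X)$ if $d=1$.

It remains to estimate the clock. Put $\chi=1$ if $d\ge2$ and $\chi=1/2$ if
$d=1$, and let $M(x)=\max_{\|z-x\|\le1}|\C(z)|$.

\begin{lm}\label{upper}
For every $b>0$ we have, $\Pg$-a.s.,
\[
\int_0^te^{bM(X_v)}\,dv\le t^{1+\chi(b/\zeta-1)_++o(1)} .
\]
\end{lm}

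\noindent{\it Proof.}
Fix $\delta>0$ and let $m=(\chi+\delta)\zeta^{-1}\log t$. We claim that a.s.,
for all large dyadic $t$, we have $M(X_v)\le m$ for all $v\le t$. For $d=1$
this follows from \eqref{Xexp}, \eqref{zeta} and a union bound. For $d\ge2$,
let $\mathcal B$ be the union of the sets $H(x)$ over all $x$ with $M(x)>m$.
Then
\[
\Po[0\in\mathcal B]\le\Po[|H(0)|>m^2]+Cm^{2d}\,\Po[|\C(0)|>m]
\le t^{-1-\delta+o(1)} .
\]
No edge leaving $\mathcal B$ is strong. By stationarity, the expected number of
jumps into $\mathcal B$ before time $t$ is therefore at most
$2dKt\,\Po[0\in\mathcal B]\le t^{-\delta+o(1)}$. This proves the claim. Again
by stationarity,
\[
\E\int_0^te^{bM(X_v)}\1_{\{M(X_v)\le m\}}\,dv\le t\,e^{(b-\zeta)_+m+o(m)} .
\]
Apply Markov's inequality and let $\delta\to0$. \qed

\begin{lm}\label{lower}
We have $A(t)\ge t^{1+\chi(1/\alpha-1)_++o(1)}$, $\Pg$-a.s.
\end{lm}

\noindent{\it Proof.}
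Since $A(t)\ge t$, we may assume that $\alpha<1$. Fix $0<\delta<\chi$ and put
\[
m=\lceil(\chi-\delta)\zeta^{-1}\log t\rceil,\qquad
f(x)=\1_{\{|\C(x)|\ge m\}},\qquad I=\int_0^tf(X_v)\,dv .
\]
Then $\bar f:=\Eo f(0)=t^{-\chi+\delta+o(1)}$. Let $\mathcal L$ be the
generator of the environment process on $L^2(\Po)$, and let $g=f(0)-\bar f$. By
reversibility $\langle g,e^{v\mathcal L}g\rangle\ge0$, so
\[
\E(I-t\bar f)^2=2\int_0^t(t-v)\langle g,e^{v\mathcal L}g\rangle\,dv
\le2et\,\langle g,(t^{-1}-\mathcal L)^{-1}g\rangle .
\]
By Fatou's lemma, the Dirichlet form of $\mathcal L$ at $\phi$ is at least
$\frac12\sum_{y\sim0}\Eo[\mu_{0y}(\phi\circ\theta_y-\phi)^2]$. It therefore
dominates the form that corresponds to unit conductances. By the variational
formula for the resolvent, the last scalar product is at most
\[
\sum_xG^0_t(x)\,\mathrm{Cov}(f(0),f(x)),
\]
where $G^0_t\le t^{1-\chi+o(1)}$ is the kernel of $(t^{-1}-\Delta)^{-1}$ and
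$\Delta$ is the discrete Laplacian. The covariance is at most $\bar f$ and
vanishes for $\|x\|>2m$. Chebyshev's inequality gives
\[
\Pg[I<t\bar f/2]\le \frac{t^{1-\chi+o(1)}}{t\bar f}=t^{-\delta+o(1)} .
\]
Finally, $A(t)\ge e^{2\beta m}I$ as soon as $m\ge2$. Let $\delta\to0$. \qed

\medskip
Since $\mu(x)\le2de^{2\beta M(x)}$, the two lemmas give
$A(t)=t^{1+\chi(1/\alpha-1)_++o(1)}$ a.s. Together with \eqref{Xexp} and
$\hat\xi=X\circ A^{-1}$, this proves Theorem~\ref{T1}. \qed

\section{Proof of Theorem~\ref{T2}}

Let $d\ge2$. If $\Eo e^{2\beta|\C(0)|}<\infty$, then $A(t)/t\to\Eo\mu(0)<\infty$
by the ergodic theorem, and (i) follows from \eqref{clt} with
$N(a)=a/\Eo\mu(0)$. From now on we assume that
\begin{equation}\label{inf}
\Eo e^{2\beta|\C(0)|}=\infty ,
\end{equation}
so that $\alpha\le1$. We first define and study $\psi_a$. Then we show that it
is asymptotically the Laplace exponent of the rescaled clock.

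For a finite connected set $D$, let $x_D$ be its lexicographically smallest
site, $\partial D$ its outer vertex boundary, $\bar D=D\cup\partial D$, and
$\ed(D)$ the number of edges inside $D$. Put
\[
q(D)=p^{|D|}(1-p)^{|\partial D|},\qquad W(D)=2\,\ed(D)\,e^{2\beta|D|}.
\]
Let $\A$ be the family of such sets with $|D|\ge2$ and $x_D=0$. For $m\ge2$
let
\[
q_m=\sum_{D\in\A,\,|D|=m}q(D)=\frac{\Po[|\C(0)|=m]}{m}=e^{-\zeta m+o(m)} .
\]
We write $\Po_D=\Po[\,\cdot\mid\C(0)=D]$ and $\Eo^*Y=\Eo[Y;\C(0)\in\A]$. Under
$\Eo^*$ the letter $D$ stands for $\C(0)$.

Let $a\ge3$ and $\ell=\log a$. Define
\[
\cp_a(D)=
\begin{cases}
\inf\{\En(f):f=1\mbox{ on }\bar D,\ f\mbox{ finitely supported}\},&d\ge3,\\
2\pi\sigma^2/(\alpha\ell),&d=2,
\end{cases}
\]
and
\begin{equation}\label{Psi}
\begin{gathered}
\phi_\lambda(D)=\Big(\frac a{\lambda W(D)}+\frac1{\cp_a(D)}\Big)^{-1},\qquad
\Psi_a(\lambda)=\Eo^*\phi_\lambda(D),\\
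N=N(a)=\frac1{\Psi_a(1)},\qquad \psi_a(\lambda)=N\Psi_a(\lambda).
\end{gathered}
\end{equation}
Below, $\lambda>0$ is fixed and constants may depend on it.

Put $w_m=\min(1,e^{2\beta m}/a)$ for $m\ge2$, and $w_0=w_1=0$. If $\C(0)=D$ and
$|D|>2R$, then $\bar D\subset H(0)$, and the indicator of $H(0)$ has energy at
most $C|H(0)|$. For $d\ge3$ we also have $\cp_a(D)\ge c$, by comparison with
unit conductances. Hence
\begin{equation}\label{phib}
c\,w_{|D|}\le\phi_\lambda(D)\le C|H(0)|\,w_{|D|}\qquad(d\ge3).
\end{equation}
For $d=2$ the same holds with $c/\ell$ in place of $c$. Let
$\Sigma=\sum_mq_mw_m$, which is $a^{-\alpha+o(1)}$. By Lemma~\ref{geom}(a) we
get $c\Sigma/\ell\le\Psi_a(1)\le C\ell^2\Sigma$. Consequently
\begin{equation}\label{Nb}
N=a^{\alpha+o(1)},\qquad \Eo w_{|\C(0)|}\le C\ell^3/N,\qquad a/N\to\infty .
\end{equation}
The last assertion follows from Fatou's lemma, because $a\phi_1(D)\to W(D)$,
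and $\Eo^*W(D)=\infty$ by \eqref{inf}.

To compare clusters of consecutive sizes, call $x\in2\Z^d$ a \emph{pocket} of
$D\in\A$ if every $y$ with $\|y-x\|=1$ belongs to $D$. A pocket is filled if
$x\in D$, and empty otherwise. Let $i(D)$ and $j(D)$ be the numbers of filled
and empty pockets. Filling or emptying a pocket produces an element of $\A$
with the same pockets and the same $\bar D$. Filling one multiplies $q$ by
$p/(1-p)$. Counting pairs (set, pocket) gives, for any $f\ge0$,
\begin{equation}\label{swap}
\sum_{\substack{|D|=m+1\\ i(D)\ge1}}q(D)f(D)
=\sum_{|D|=m}\frac{p\,q(D)}{(1-p)(i(D)+1)}
\sum_{x\ \mathrm{empty\ pocket}}f(D\cup\{x\}),
\end{equation}
where $D$ ranges over $\A$.

\begin{lm}\label{pockets}
For every $\delta>0$ there is $c_\delta>0$ such that, for large $m$, the sets
$D\in\A$ of size $m$ for which
\[
i(D)=0\qquad\mbox{or}\qquad
\Big|\frac{p\,j(D)}{(1-p)(i(D)+1)}-e^{-\zeta}\Big|>\delta
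\]
have total $q$-weight at most $q_me^{-c_\delta m}$.
\end{lm}

\noindent{\it Proof.}
We use the pattern theorem \cite[Theorem~2.1 and Proposition~3.1]{Ma} for site
animals with the weights $q$. It states that for any finite $Q\subset\Z^d$
there is $c>0$ such that, for large $m$, the sets $D\in\A$ of size $m$
containing at most $cm$ translates of $Q$ have weight at most $q_me^{-cm}$.
Take $Q=\{0,1,2,3\}^d$. Each translate of $Q$ inside $D$ contains a filled
pocket. So we may restrict attention to sets with $i(D)\ge cm$.

Say that two sets are equivalent if they differ only at their pockets. Give $D$
the tilted weight $q(D)e^{\zeta|D|}$. Within an equivalence class, the
normalized tilted weights make the pockets independent, each being filled with
odds $e^\zeta p/(1-p)$. A set of size $m$ has at most $m$ pockets, so all sets
equivalent to it have size at most $2m$. The classes that contain a set of size
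$m$ thus have total tilted weight at most
$\sum_{m'\le2m}q_{m'}e^{\zeta m'}=e^{o(m)}$.

Now apply Hoeffding's inequality in each of these classes that has at least
$cm$ pockets. The sets for which $i(D)/j(D)$ differs from $e^\zeta p/(1-p)$ by
more than a fixed amount have exponentially small tilted weight. Since
$q_me^{\zeta m}=e^{o(m)}$, the lemma follows. \qed

\begin{lm}\label{psi}
Every sequence $a_j\to\infty$ has a subsequence along which $\psi_a$ converges
pointwise. Every limit $\psi$ satisfies \eqref{semi} and is the Laplace
exponent of a strictly increasing subordinator. If $\alpha=1$, then
$\psi(\lambda)=\lambda$.
\end{lm}

\noindent{\it Proof.}
Let $\Psi^{(m)}_a$ be the contribution to $\Psi_a$ of the clusters of size $m$.
Apply \eqref{swap} to $f(D)=\Eo[\phi_\lambda(D)\mid\C(0)=D]$. If $x$ is an
empty pocket of a set $D$ of size $m$, then
\[
W(D\cup\{x\})=e^{2\beta}W(D)(1+O(1/m)).
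\]
Opening $x$ transforms $\Po_D$ into $\Po_{D\cup\{x\}}$. It changes only the
conductances of edges inside $\bar D$, so it does not change $\cp_a$.
Lemma~\ref{pockets} now gives
\begin{equation}\label{ratio}
\Psi_a^{(m+1)}(\lambda)=(e^{-\zeta}+o(1))\,\Psi_a^{(m)}(e^{2\beta}\lambda)
\quad\mbox{as $m\to\infty$, uniformly in $a$,}
\end{equation}
provided that the exceptional sets of that lemma are negligible in
\eqref{swap}. For $d\ge3$ their relative contribution is exponentially small,
by \eqref{phib}, the bound $j(D)\le m$, and
$\Eo[|H(0)|;|H(0)|>m^2]\le Ce^{-cm^2}$. For $d=2$ the same is true because the
values of $\phi_\lambda$ on sets of sizes $m$ and $m+1$ agree up to bounded
factors.

Clusters of bounded size contribute $O(1/a)=o(1/N)$ to $\Psi_a$. Summing
\eqref{ratio} over $m$ therefore gives
$\psi_a(e^{2\beta}\lambda)/\psi_a(\lambda)\to e^\zeta$.

The map $\lambda\mapsto\phi_\lambda(D)$ is the Laplace exponent of a compound
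Poisson process with exponential jumps. Hence $\psi_a$ is a Laplace exponent.
In particular it is concave and increasing, with
$\min(1,\lambda)\le\psi_a(\lambda)\le\max(1,\lambda)$. This gives compactness,
and every limit satisfies \eqref{semi}. That relation forces $\psi(0+)=0$ and
$\psi(\infty)=\infty$, so $\psi$ is the Laplace exponent of a strictly
increasing subordinator. If $\alpha=1$, then $\psi(\lambda)/\lambda$ is both
monotone and invariant under $\lambda\mapsto e^{\zeta}\lambda$, so it is
constant. \qed

\medskip
We turn to the clock. From now on, ``cluster'' means an open cluster with at
least two sites. Let $\mu'(x)$ be the sum of the conductances of the edges at
$x$ that lie inside a cluster. Thus $\sum_{x\in D}\mu'(x)=W(D)$ for every
cluster $D$. Put
\[
V=\lambda\mu'/a,\qquad \eps=e^{-\ell^{1/3}},\qquad T=\eps N,\qquad
r=\lceil\ell^3\sqrt T\rceil .
\]
Let $\tau$ be an independent exponential time of mean $T$, and let
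$G(x,y)=\int_0^\infty e^{-t/T}P_t(x,y)\,dt$. By \eqref{nash}, $G\le C\ell$.
Define
\[
h(x)=\Erw^x\exp\Big(-\int_0^\tau V(X_v)\,dv\Big),\qquad u=1-h,\qquad F=u/T .
\]
Since $1-e^{-\int_0^\tau V}=\int_0^\tau V(X_v)e^{-\int_v^\tau V}dv$, we have
$u=G(Vh)$. It follows that
\begin{equation}\label{eqh}
(L-V)h=-F .
\end{equation}
The idea is to replace the singular potential $V$ by the bounded function $F$,
for which a law of large numbers holds along the walk.

For a cluster $D$, define $h_D$ and $u_D$ in the same way, with $V_D=V\1_D$ in
place of $V$. Put $\kappa_D=V_Dh_D$ and $k_D=\sum_y\kappa_D(y)$. Then
\begin{equation}\label{basic}
h\le h_D,\qquad u\le\sum_Du_D,\qquad u_D=G\kappa_D,\qquad
\sum_yu_D(y)=Tk_D .
\end{equation}

Let $\En_T(f)=\En(f)+T^{-1}\sum_yf(y)^2$. For a finite set $Q$ let
$\Cp_T(Q)=\min\{\En_T(f):f=1\mbox{ on }Q\}$, so that
$\Cp_T(\{x\})=1/G(x,x)$. Suppose that the effective resistance between any two
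sites of $Q$ is at most $\rho$. Any $f\ge0$ satisfies
$\min_Qf\le(\En_T(f)/\Cp_T(Q))^{1/2}$ by truncation, and its oscillation on $Q$
is at most $(\rho\,\En(f))^{1/2}$. Therefore
\begin{equation}\label{osc}
\max_Qf\le\En_T(f)^{1/2}\big(\Cp_T(Q)^{-1/2}+\rho^{1/2}\big).
\end{equation}
In particular, for $x\in Q$,
\begin{equation}\label{GC}
\Cp_T(Q)^{-1/2}\le G(x,x)^{1/2}\le\Cp_T(Q)^{-1/2}+\rho^{1/2}.
\end{equation}
For $Q=\bar D$ we may take $\rho=\rho_D=(|D|+1)e^{-\beta|D|}$.

The function $u_D$ minimizes $\En_T(f)+\sum_yV_D(y)(1-f(y))^2$, and the minimum
equals $k_D$. We deduce that
\begin{equation}\label{kD}
\frac a{\lambda W(D)}+\frac1{\Cp_T(\bar D)}\le\frac1{k_D}\le
\frac a{\lambda W(D)}+\big(\Cp_T(\bar D)^{-1/2}+\rho_D^{1/2}\big)^2 .
\end{equation}
For the first inequality, test with multiples of the minimizer that defines
$\Cp_T(\bar D)$. For the second, note that
\[
1-\max_{\bar D}u_D\le
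\Big(\frac a{\lambda W(D)}\sum_yV_D(y)(1-u_D(y))^2\Big)^{1/2},
\]
add \eqref{osc} for $f=u_D$, and use the Cauchy--Schwarz inequality. As in
\eqref{phib}, it follows that $k_D\le C|H(x_D)|\,w_{|D|}$.

Let $\Gd$ be the event that $U_x\le\ell^{2/\eta}$ and $|H(x)|\le\ell^2$ for all
$x\in\Lambda_a$. Then $\Po[\Gd^c]\le Ce^{-c\ell^2}$. Since $F$ is bounded and
$|H(0)|$ has a finite second moment, $\Gd^c$ contributes only $O(e^{-c\ell^2})$
to the expectations below. On $\Gd$, for large $a$, the following hold for all
sites $y$ and clusters $D$ in $\Lambda_{a/2}$:
\begin{gather}
|D|\le\ell^2,\qquad k_D\le C\ell^2w_{|D|},\qquad
k_D\le C/\ell\ \mbox{ if }d=2,\label{kG}\\
\Prw^y[X\mbox{ leaves }\Lambda(y,r/2)\mbox{ before }\tau]\le Ce^{-c\ell^2}.
\label{exG}
\end{gather}
Indeed, for $d=2$ we have $G(y,y)\ge c\ell$ by \eqref{low}, so the last bound
in \eqref{kG} follows from \eqref{GC} and \eqref{kD}. For \eqref{exG}, use
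\eqref{exit} with $t=\ell^2T$.

If $\C(0)$ and $\C(z)$ are distinct, then the events $\{|\C(0)|\ge m\}$ and
$\{|\C(z)|\ge m'\}$ can only occur disjointly. Since $w_m$ is nondecreasing,
the BK inequality \cite{Gr}, together with \eqref{kG} and \eqref{Nb}, gives
\begin{equation}\label{pair}
\Eo^*\Big[\1_\Gd\,k_D\sum_{D'\ne D}k_{D'}\,\Gamma(x_{D'})\Big]
\le\frac{\ell^C}{N^2}\sum_z\Gamma(z)
\end{equation}
for every deterministic $\Gamma\ge0$ supported in $\Lambda_{5r}$.

\begin{lm}\label{mean}
As $a\to\infty$, $N\,\Eo F(0)=\psi_a(\lambda)+o(1)$.
\end{lm}

\noindent{\it Proof.}
We first show that $\Eo^*k_D=(1+o(1))\Psi_a(\lambda)$, working on $\Gd$. If
$|D|\le\sqrt\ell$, then $a/(\lambda W(D))\ge\sqrt a$, and the other terms in
\eqref{Psi} and \eqref{kD} are $O(\ell)$. So $k_D=(1+o(1))\phi_\lambda(D)$. If
$|D|>\sqrt\ell$, then $\rho_D\le e^{-c\sqrt\ell}$ and
$\Cp_T(\bar D)\le C\ell^2$. So by \eqref{GC} and \eqref{kD},
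\[
\frac1{k_D}=\frac a{\lambda W(D)}+(1+o(1))\,G(0,0),\qquad
G(0,0)\ge c\ell^{-2}.
\]

For $d\ge3$, inequality \eqref{GC} also holds with $T=\infty$, and gives
\[
1/\cp_a(D)=(1+o(1))\int_0^\infty P_t(0,0)\,dt .
\]
By \eqref{nash}, this integral differs from $G(0,0)$ by $O(T^{-1/2})$. Thus
again $k_D=(1+o(1))\phi_\lambda(D)$.

For $d=2$, the product $G(0,0)\,\cp_a$ is bounded away from $0$ and $\infty$ on
$\Gd$. It is enough to show that it tends to $1$ in $\Po_D$-probability,
uniformly in $|D|\le\ell^2$. Under $\Po$ it does tend to $1$, because
$tP_t(0,0)\to1/(2\pi\sigma^2)$ by \eqref{clt}, and $\log T\sim\alpha\ell$.
Sample $\omega$ from $\Po$, then open $D$ and close $\partial D$. The result
has law $\Po_D$. With probability tending to one, no cluster of $\omega$ of
size more than $\ell^2$ meets $\Lambda_{2\ell^2}$. In that case $\Cp_T(Q)$, for
$Q=\Lambda_{4\ell^2}$, is the same in the two environments. In both of them
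\eqref{GC} holds with $\rho=C\log\ell$, by comparison with unit conductances on
$\Z^2$. So the two values of $G(0,0)^{1/2}$ differ by
$O(\sqrt{\log\ell})=o(\sqrt\ell)$, as required.

Next we compare $\Eo F(0)$ with $\Eo^*k_D$. The kernel $G/T$ is symmetric and
stochastic, so translation invariance gives
\[
\Eo F(0)=\Eo[V(0)h(0)]=\Eo^*\langle V_D,h\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ now refers to the counting measure on $\Z^d$.
By the symmetry of $G$ we have $\langle\kappa_D,u\rangle=\langle u_D,Vh\rangle$.
Rearranging,
\[
k_D-\langle V_D,h\rangle=\langle u_D,(V-V_D)h\rangle
=\sum_{y\in D}\sum_{z\notin D}\kappa_D(y)\,G(y,z)\,V(z)h(z).
\]
For each $y$, the sum of $G(y,z)V(z)h(z)$ over $z\notin\Lambda_r$ is at most
the probability of leaving $\Lambda_r$ before $\tau$. It is negligible by
\eqref{exG}. If $z\in\Lambda_r$ lies in a cluster $D'$, then
$V(z)h(z)\le\kappa_{D'}(z)$. On $\Gd$ we also have
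$G(y,z)\le\ell^C(1+\|x_{D'}\|)^{2-d}$, by \eqref{up} and $G\le C\ell$. Now
\eqref{pair} yields
\[
0\le\Eo^*k_D-\Eo F(0)\le\frac{\ell^Cr^2}{N^2}+Ce^{-c\ell^2}
\le\frac{\ell^C\eps}{N},
\]
which is $o(1/N)$. \qed

\medskip
Put $\Theta=C_1/\ell$ if $d=2$, and $\Theta=\eps^{1/2}r^{d-2}$ if $d\ge3$. We
take $C_1$ so large that \eqref{kG} implies $k_D\le\Theta/2$ for large $a$.

\begin{lm}\label{local}
For large $a$ there is a stationary field $F'$ with $0\le F'\le1/T$ such that
$F'(x)$ depends only on the sites of $\Lambda(x,3r)$, the sum of $F'$ over any
cube of side $r$ is at most $\Theta$, and
\[
N\,\Eo|F(0)-F'(0)|\le\ell^C\eps^{1/2}.
\]
\end{lm}

\noindent{\it Proof.}
Define $\tilde F(x)$ as $F(x)$, with two changes. Stop the walk when it leaves
$\Lambda(x,r)$, and replace each $|\C(y)|$ by $\min(|\C(y)|,\ell^2)$ in the
conductances and in $V$. Let
\[
F'(x)=\tilde F(x)\,\1\Big\{\sum_{y\in\Lambda(x,r)}\tilde F(y)\le\Theta\Big\}.
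\]
Only the last assertion needs proof. On $\Gd$ we have
$|F(0)-\tilde F(0)|\le Ce^{-c\ell^2}$ by \eqref{exG}, and also
\[
\tilde F(y)\le T^{-1}\sum_{D:\,\|x_D-y\|\le2r}u_D(y),\qquad y\in\Lambda_r .
\]
So, by \eqref{basic}, $F'(0)\ne\tilde F(0)$ implies that
$\sum_{\|x_{D'}\|\le3r}k_{D'}>\Theta$. We use the last display at $y=0$, move
$x_D$ to the origin by translation invariance, and apply \eqref{basic} again.
Up to errors $O(e^{-c\ell^2})$, this gives
\begin{align*}
\Eo[\tilde F(0)-F'(0)]
&\le\Eo^*\Big[k_D\,\1\Big\{\sum_{\|x_{D'}\|\le5r}k_{D'}>\Theta\Big\}\Big]\\
&\le\frac2\Theta\,\Eo^*\Big[\1_\Gd\,k_D
\sum_{D'\ne D,\ \|x_{D'}\|\le5r}k_{D'}\Big].
\end{align*}
By \eqref{pair}, this is at most
$\ell^Cr^d/(\Theta N^2)\le\ell^C\eps^{1/2}/N$. \qed

\medskip
We now let $a\to\infty$ along the set ${\mathbb A}=\{e^{\sqrt j}:j\ge2\}$. The
ratio of consecutive elements tends to $1$, and $\ell^C\eps^c$ is summable over
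${\mathbb A}$ for all $c,C>0$. In particular, $\Gd$ a.s.\ holds for all large
$a\in{\mathbb A}$. Write $n=\sqrt N$.

We need the following observation. Suppose that $Y_a(\omega)\in[0,1]$ tends to
$0$ a.s. Then, for a.e.\ $\omega$ and every $t\ge0$,
\begin{equation}\label{typ}
\Erw^0\,Y_a(\theta_{X_{Nt}}\omega)\to0 .
\end{equation}
This is clear for $t=0$. For $t>0$, use the tightness of $X_{Nt}/n$, the bound
\eqref{nash}, and the spatial ergodic theorem for $\sup_{a\ge a_0}Y_a$; then
let $a_0\to\infty$.

\begin{lm}\label{lln}
Let $J_t=\int_0^{Nt}F(X_v)\,dv$. For a.e.\ $\omega$ and every $t>0$, as
$a\to\infty$ in ${\mathbb A}$,
\[
\Erw^0\sup_{s\le t}|J_s-s\psi_a(\lambda)|\to0 .
\]
\end{lm}

\noindent{\it Proof.}
By monotonicity it suffices to treat a fixed rational time $t$. By stationarity
and Lemma~\ref{local}, $\E\int_0^{Nt}|F-F'|(X_v)\,dv$ is summable over
${\mathbb A}$. So we may replace $F$ by $F'$. By \eqref{exit} and
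$NF'\le1/\eps$, we may further replace it by $F''=F'\1_{\Lambda_{\ell n}}$.

Let $\Gamma\ge0$ be deterministic, with $\sum_y\Gamma(y)=O(N)$ and
$\Theta\sup\Gamma=O(\ell^{-2/3})$. Tile $\Z^d$ by cubes of side $r$ and split
the cubes into $8^d$ classes, so that within a class the sums of $\Gamma F'$
over the cubes are independent. These sums are nonnegative, are
$O(\ell^{-2/3})$, and have bounded total mean. Bernstein's inequality gives,
for every $\delta>0$,
\begin{equation}\label{bern}
\Po\Big[\Big|\sum_y\Gamma(y)\big(F'(y)-\Eo F'(0)\big)\Big|>\delta\Big]
\le Ce^{-c\ell^{2/3}},
\end{equation}
with $c$ depending on $\delta$ and on the implied constants. This remains
summable over ${\mathbb A}$ after a union bound over $e^{O(\ell^{1/3})}$
functions $\Gamma$. We use it twice, for each rational $\delta\in(0,1]$.

First, take $\Gamma=Nn^{-d}\1_Q$, where $Q$ runs over the cubes that meet
$\Lambda_{\ell n}$ in a tiling with side $\lceil\delta n\rceil$. By Lemmas
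\ref{mean} and~\ref{local}, a.s.\ and uniformly over these cubes,
\begin{equation}\label{avg}
\frac N{|Q|}\sum_{y\in Q}F'(y)=\psi_a(\lambda)+o(1).
\end{equation}

Second, take
\[
\Gamma_x(y)=\int_{\delta T}^{\delta N}v^{-d/2}e^{-c\|y-x\|/\sqrt v}\,dv ,
\]
with $x$ in a grid of mesh $\lfloor\sqrt{\delta T}\rfloor$ in
$\Lambda_{\ell n}$. Here $\sum_y\Gamma_x(y)\le C\delta N$. Also
$\sup\Gamma_x\le\ell^{1/3}$ if $d=2$, and $\sup\Gamma_x=O(T^{1-d/2})$ if
$d\ge3$. So \eqref{bern} applies. Moving $x$ to a nearby grid point changes
$\Gamma_x$ by a bounded factor. The time interval $[0,\delta T]$ is handled by
$F''\le1/T$, and the interval $[\delta T,\delta N]$ by \eqref{up}. We obtain
that a.s., for large $a$,
\begin{equation}\label{kato}
\sup_x\Erw^x\int_0^{\delta N}F''(X_v)\,dv\le C_2\delta ,
\end{equation}
where $C_2$ does not depend on $\delta$. Starting points outside
$\Lambda_{\ell n}$ are covered by the strong Markov property.

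Choose $\delta$ such that $t/\delta$ is an integer, and let
$\Delta_i=\int_{i\delta N}^{(i+1)\delta N}F''(X_v)\,dv$. By \eqref{kato} and
the Markov property, $\Erw^0\Delta_i^2\le2C_2^2\delta^2$. Let $m_i$ be the
conditional expectation of $\Delta_i$ given the walk up to time $i\delta N$.
With $x=X_{i\delta N}$ and any rational $\delta'\in(0,\delta)$, \eqref{kato}
gives
\[
\Big|m_i-\int_{\delta'}^{\delta}\sum_yNF''(y)P_{Ns}(x,y)\,ds\Big|
\le C_2\delta' .
\]
By \eqref{up} and \eqref{avg}, the sites with $\|y-x\|>bn$ contribute an amount
that is uniformly small when $b$ is large. For the other sites, \eqref{clt} and
\eqref{typ} allow us to replace $P_{Ns}(x,y)$ by $n^{-d}g_s((y-x)/n)$, with an
error that is uniformly $o(n^{-d})$ in probability. Now use \eqref{avg} on
arbitrarily fine tilings, and let $b\to\infty$ and $\delta'\to0$. This shows
that $m_i-\delta\psi_a(\lambda)\to0$ in probability, hence in $L^1(\Prw^0)$,
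since $m_i$ is bounded.

Finally, $\sum_{i<t/\delta}(\Delta_i-m_i)$ is a sum of martingale differences,
with second moment at most $2C_2^2t\delta$. Let $\delta\to0$. \qed

\medskip
\noindent{\it Proof of parts (i) and (ii).}\/
Fix $\omega$ in a set of full measure on which the preceding statements hold
for all rational $\lambda$. If $a'/a\to1$, then
$\Psi_{a'}(\lambda)/\Psi_a(\lambda)\to1$. It is therefore enough to consider a
sequence $a\to\infty$ in ${\mathbb A}$ along which $\psi_a\to\psi$.

We first discard the edges that are not inside clusters. We have
$0\le\mu-\mu'\le2de^{\beta M}$. If $\alpha=1$, then $\Eo e^{\beta M(0)}<\infty$,
so $\int_0^{Nt}(\mu-\mu')(X_v)\,dv=O(N)=o(a)$, by the ergodic theorem and
\eqref{Nb}. If $\alpha<1$, Lemma~\ref{upper} bounds this integral by
$a^{\max(\alpha,1/2)+o(1)}=o(a)$. Hence
\[
Z_t:=\exp\Big(-\int_0^{Nt}V(X_v)\,dv\Big)=e^{-\lambda A(Nt)/a}+o(1).
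\]

Let ${\mathcal F}_t$ be generated by $X$ up to time $Nt$. By \eqref{eqh}, the
process
\[
Z_t\,h(X_{Nt})+\int_0^tZ_v\,dJ_v
\]
is a martingale. We have $\E u(X_{Nt})=T\,\Eo F(0)\le C\eps$, which is summable
over ${\mathbb A}$. Excluding a further null set of environments, we get
$\Erw^0u(X_{Nt})\to0$ for all rational $t$ and for almost every $t$. Since $Z$
is monotone and bounded by $1$, Lemma~\ref{lln} and integration by parts allow
us to replace $dJ_v$ by $\psi(\lambda)\,dv$. So for rational $s$, and for
rational as well as almost all $t>s$,
\[
\Erw^0[Z_t\mid{\mathcal F}_s]
=Z_s-\psi(\lambda)\int_s^t\Erw^0[Z_v\mid{\mathcal F}_s]\,dv+o(1)
\]
in $L^1(\Prw^0)$, with a locally bounded error. Solving this linear equation,
we obtain for rational $s<t$
\begin{equation}\label{m1}
\Erw^0[Z_t\mid{\mathcal F}_s]=e^{-(t-s)\psi(\lambda)}Z_s+o(1).
\end{equation}
Also, by \eqref{clt} and \eqref{typ}, for $z\in{\mathbb Q}^d$,
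\begin{equation}\label{m2}
\Erw^0\big[e^{\mathrm i z\cdot(X_{Nt}-X_{Ns})/n}\mid{\mathcal F}_s\big]
=e^{-\sigma^2|z|^2(t-s)/2}+o(1).
\end{equation}

Since $\psi(0+)=0$, \eqref{m1} shows that $A(Nt)/a$ is tight for each $t$. Let
$(B,S)$ be a limit point of $(X_{N\cdot}/n,\,A(N\cdot)/a)$, the second
component being observed at rational times and then extended by right
continuity. By \eqref{m1} and \eqref{m2},
\[
e^{-\lambda S_t+t\psi(\lambda)}\qquad\mbox{and}\qquad
e^{\mathrm i z\cdot B_t+\sigma^2|z|^2t/2}
\]
are martingales in the joint filtration, bounded on bounded time intervals. The
first has finite variation and the second is continuous, so their product is a
martingale as well. Thus $(B,S)$ has independent increments, $B$ and $S$ are
independent, and $S$ is a subordinator with Laplace exponent $\psi$. This
identifies the limit point.

As $S$ is strictly increasing and unbounded, the inverse of $A(N\cdot)/a$
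converges to $S^{-1}$ locally uniformly, jointly with $X_{N\cdot}/n$. Hence
$\hat\xi(a\,\cdot)/n\Rightarrow B\circ S^{-1}$. With Lemma~\ref{psi} and
\eqref{Nb}, this proves (ii). If $\alpha=1$, every limit point has $S_t=t$,
which completes the proof of (i).

\medskip
\noindent{\it Proof of part (iii).}\/
Let $d=2$ and $\beta>\beta_c$, and suppose that a normalization $b(a)$ as in
(iii) exists. Part (ii) holds under $\Pg$ as well, by bounded convergence, so
the argument covers both laws. By (ii), the limit process is a positive
multiple of $B\circ S^{-1}$, for every limit point $\psi$ of $\psi_a$. Since
\[
\int_0^\infty e^{-\lambda t}\,E|B(S^{-1}(t))|^2\,dt
=\frac{2\sigma^2}{\lambda\psi(\lambda)}
\]
and $\psi(1)=1$, the limit point $\psi$ is unique. So $\psi_a\to\psi$ as
$a\to\infty$. From
$\Psi_a(\lambda\lambda')=(1+o(1))\Psi_{a/\lambda}(\lambda')$ we get
$\psi(\lambda\lambda')=\psi(\lambda)\psi(\lambda')$. By \eqref{semi}, it
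follows that $\psi(\lambda)=\lambda^\alpha$.

We now compute one limit point directly. Let $\nu_m$ be the law of
$\ed(D)/m\in[1/2,2]$ when $D\in\A$ of size $m$ is chosen with probability
$q(D)/q_m$. It does not depend on $\beta$. Fix a sequence $m_j\to\infty$ along
which $\nu_m$ converges weakly to some $\nu$. By \eqref{swap} and
Lemma~\ref{pockets}, $q_{m+1}/q_m\to e^{-\zeta}$, and $\nu_{m_j+i}\to\nu$ for
every $i\in\Z$. Choose $a_j$ so that $a_j\,\cp_{a_j}=2m_je^{2\beta m_j}$. For
every $\delta>0$ we have $q_{m_j+i}/q_{m_j}\le C_\delta e^{-\zeta i+\delta|i|}$.
Since $0<\zeta<2\beta$, dominated convergence gives
\[
\frac{\Psi_{a_j}(\lambda)}{q_{m_j}\cp_{a_j}}\to
\int\frac{\lambda y}{1+\lambda y}\,\Pi(dy),\qquad
\Pi=\sum_{i\in\Z}e^{-\zeta i}\int\delta_{xe^{2\beta i}}\,\nu(dx).
\]
By uniqueness of the Stieltjes transform, this limit is proportional to
$\lambda^\alpha$ only if $\Pi(dy)=c\,y^{-1-\alpha}dy$. In that case, with
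$z=(\zeta+2\pi\mathrm i)/(2\beta)$,
\[
0=\int_{[1,e^{2\beta})}y^z\,\Pi(dy)=\int x^z\,\nu(dx).
\]
The right-hand side is an entire function of $1/\beta$ that equals $1$ at the
origin. It has only finitely many zeros in $[0,1/\beta_c]$. For all other
$\beta>\beta_c$ we have reached a contradiction, and Theorem~\ref{T2} is
proved. \qed

\end{document}
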